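\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[vcentering]{geometry}

\title{Globally Rigid Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\tv}{TV}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\HH}{HH}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{mainthm}{Main Theorem}

\theoremstyle{definition}
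\newtheorem*{ex}{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{defn}{Definition}

\begin{document}
\maketitle

\begin{abstract}
We show that every smooth, complete toric variety of dimension $n\geq 3$ has a toric blow-up which is globally rigid, that is, which is the only member of its K\"ahler deformation class. For this we prove two results. First, toric blow-ups can be used to kill $H^q(\bigwedge^p\T)$ for all $q>0$ with $p+q<n$. Second, if the cones of a smooth, complete fan have angles less than $\pi/4$, then the corresponding toric variety has no nontrivial smooth K\"ahler degeneration.
\end{abstract}

\noindent Keywords: Toric varieties, deformation theory, global rigidity
\\

\noindent MSC: Primary 14D15; Secondary 14M25, 32G05.

\section*{Introduction}
Much is now known about the small deformations of a smooth, complete toric variety $Y$. Ilten \cite{Ilten} computed the space $T^1_Y=H^1(Y,\T_Y)$, one-parameter families were constructed in \cite{Sato,Ilten,IV}, and obstructions were studied in \cite{IT,IR}. Toric Fano manifolds are \emph{rigid}, meaning that $T^1_Y=0$ \cite{BB}; see \cite{dFH,Totaro,Ilten,IR} for extensions. For surfaces, Ilten showed that the converse holds, and that $T^1_Y$ can only grow under toric blow-ups.

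To determine the deformation class of $Y$, one must also know what $Y$ degenerates to. We call $Y$ \emph{globally rigid} if in every smooth proper family of K\"ahler manifolds over a connected base which has $Y$ as one fiber, all fibers are isomorphic to $Y$. This does not follow from rigidity, as $\PP^1\times\PP^1$ shows. Global rigidity is known for projective spaces \cite{Siu}, for quadrics of dimension at least three \cite{Hwang}, and for rational homogeneous spaces of Picard number one \cite{HM} apart from one exception \cite{PP}. In higher Picard number, results usually require all fibers to be Fano, as in \cite{WW}, or compare toric Fano manifolds only with each other, as in \cite{Cho}. We are not aware of any globally rigid toric variety in the literature other than $\PP^n$. Our aim is to show that from dimension three on, such varieties are abundant.

\begin{mainthm}
Every smooth, complete toric variety of dimension $n\geq 3$ has a projective toric blow-up which is rigid and globally rigid.
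\end{mainthm}

In section \ref{sec:inf} we deal with small deformations. We construct a toric blow-up on which $H^q(\bigwedge^p\T)$ vanishes for all $q>0$ with $p+q<n$ (theorem \ref{thm:vanishing}). For the tangent bundle this range is optimal. The growth observed by Ilten takes place in degree $n-1$, and only for surfaces does this degree govern deformations.

In section \ref{sec:deg} we turn to degenerations. We show that if $n\geq3$ and all cones in the fan of $Y$ have angles less than $\pi/4$, then every smooth K\"ahler limit of $Y$ is isomorphic to $Y$ (theorem \ref{thm:nodeg}). Here $Y$ need not be rigid, and the hypothesis passes to all toric blow-ups of $Y$. Unlike the work on homogeneous spaces, the proof makes no use of rational curves. We follow the boundary divisors into the special fiber, and use Zariski's lemma on fibered surfaces to show that divisors which are far apart in the fan cannot collide. This forces the torus to survive. The K\"ahler hypothesis is used in an essential way, and we make no claim about non-K\"ahler limits.

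We work over $\CC$ and refer to \cite{CLS} for toric geometry. Let $N$ be a lattice of rank $n$ with dual $M$ and torus $T$, and let $Y=\tv(\Sigma)$ for a smooth, complete fan $\Sigma$ in $N_\RR$. We identify rays with their primitive generators and write $\Sigma^{(1)}$ for the set of rays. Two distinct rays are \emph{adjacent} if they span a cone of the fan. A \emph{primitive collection} is a minimal set of rays not spanning a cone. The orbit closure belonging to a cone $\tau$ is $V(\tau)$, and the divisor belonging to a ray $v$ is $D_v$. A \emph{toric blow-up} is a finite sequence of blow-ups in orbit closures. We will often use Demazure's theorem that a nef line bundle on a complete toric variety has no higher cohomology \cite[Theorem 9.2.3]{CLS}.

\section{Infinitesimal Deformations of Blow-Ups}\label{sec:inf}
We will construct a toric blow-up whose canonical bundle has no higher cohomology on any boundary stratum. The idea is to begin with the log canonical divisor and remove boundary components from it one at a time. Serre duality then gives the vanishing for polyvector fields.

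\subsection{Removing a Boundary Divisor}
We begin with a standard fact.

\begin{lemma}\label{lemma:pullback}
Let $f:\tv(\Sigma')\to\tv(\Sigma)$ be a toric blow-up, let $\tau'\in\Sigma'$, and let $\tau$ be the smallest cone of $\Sigma$ containing $\tau'$. For every line bundle $L$ on $\tv(\Sigma)$ and all $q$, the pullback $H^q(V(\tau),L)\to H^q(V(\tau'),f^*L)$ is an isomorphism.
\end{lemma}
\begin{proof}
The morphism $h:V(\tau')\to V(\tau)$ comes from a surjection of lattices. If $A$ is ample on $V(\tau)$, then $h^*A$ therefore has the same sections as $A$. It is nef, so it has no higher cohomology. Taking $A$ sufficiently ample shows that $h_*\CO=\CO$ and $R^qh_*\CO=0$ for $q>0$. Now apply the projection formula.
\end{proof}

For a subset $U\subset\Sigma^{(1)}$ we set
$$K_U=K_Y+\sum_{v\in U}D_v=-\sum_{v\notin U}D_v.$$

\begin{defn}
The pair $(\Sigma,U)$ is \emph{acyclic} if $H^q(V(\tau),K_U)=0$ for all $q>0$ and all cones $\tau\in\Sigma$ having at least one ray outside of $U$.
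\end{defn}

The pair $(\Sigma,\Sigma^{(1)})$ is trivially acyclic. We have two ways of producing new acyclic pairs.

\begin{lemma}\label{lemma:add}
Let $(\Sigma,U)$ be acyclic, and let $\sigma\in\Sigma$ be a cone of dimension at least two whose rays all lie in $U$. Let $\Sigma'$ be the fan of the blow-up in $V(\sigma)$, with new ray $s$. Then $(\Sigma',U\cup\{s\})$ is acyclic.
\end{lemma}
\begin{proof}
The divisor $K_{U\cup\{s\}}$ is the pullback of $K_U$. If a cone of $\Sigma'$ has a ray outside of $U\cup\{s\}$, then any cone of $\Sigma$ containing it has the same ray. The claim follows from lemma \ref{lemma:pullback}.
\end{proof}

Now fix $s\in U$. For each ray $w\notin U$ adjacent to $s$, choose an integer $t_w\geq 1$. By repeatedly blowing up in codimension two, we insert the rays
$$w+s,\quad w+2s,\quad\ldots,\quad w+t_ws.$$
We do this for all such $w$, in any order, and call the resulting fan $\Sigma'$. None of the new rays is added to $U$.

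\begin{lemma}\label{lemma:remove}
Suppose that $(\Sigma,U)$ is acyclic and that $K_U-D_s+\sum_w t_wD_w$ is nef on $D_s$. Then $(\Sigma',U\setminus\{s\})$ is acyclic.
\end{lemma}
\begin{proof}
We mark divisors on $\tv(\Sigma')$ with a prime. The pullback of $K_U$ has coefficient $-1$ at each $w+js$, so it equals $K'_U$. The pair $(\Sigma',U)$ is thus acyclic by lemma \ref{lemma:pullback}. Let $\tau'\in\Sigma'$ have a ray outside of $U\setminus\{s\}$. We must show that $K'_U-D'_s$ has no higher cohomology on $V(\tau')$. There are three cases.

Suppose first that $s$ is a ray of $\tau'$. Each center is a divisor in the strict transform of $D_s$, so $D'_s\to D_s$ is an isomorphism, and each blow-up twists the normal bundle down by its center. The restriction of $K'_U-D'_s$ to $D_s'$ is therefore the nef divisor in the statement. It remains nef on $V(\tau')\subset D'_s$, and so has no higher cohomology there.

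In the other two cases $s$ is not a ray of $\tau'$, so $\tau'$ has a ray outside of $U$. If $\tau'$ and $s$ do not span a cone, then $D'_s$ is disjoint from $V(\tau')$, and the claim follows from the acyclicity of $(\Sigma',U)$.

Suppose finally that $\tau'$ and $s$ span a cone $\tau''$. The rays of $\Sigma'$ which are adjacent to $s$ and not in $U$ are the $w+t_ws$, so one of these is a ray of $\tau'$. The smallest cone of $\Sigma$ containing $\tau'$ thus contains $s$, and is also the smallest cone containing $\tau''$. By lemma \ref{lemma:pullback}, the surjection in
$$0\to\CO_{V(\tau')}(K'_U-D'_s)\to\CO_{V(\tau')}(K'_U)\to\CO_{V(\tau'')}(K'_U)\to 0$$
induces isomorphisms on all cohomology groups. Its kernel hence has no cohomology at all.
\end{proof}

\subsection{Construction}

\begin{prop}\label{prop:construction}
Every smooth, projective toric variety $Y$ has a toric blow-up $\widetilde Y=\tv(\widetilde\Sigma)$ such that $H^q(V(\tau),K_{\widetilde Y})=0$ for all $q>0$ and all nonzero cones $\tau\in\widetilde\Sigma$.
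\end{prop}
\begin{proof}
We need an acyclic pair of the form $(\widetilde\Sigma,\emptyset)$. Start with $(\Sigma,\Sigma^{(1)})$, and run through the nonzero cones $\sigma$ of the original fan $\Sigma$ in order of non-increasing dimension. At the step belonging to $\sigma$ we do the following.
\begin{enumerate}
\item If $\dim\sigma\geq 2$, blow up $V(\sigma)$ and add the new ray $s$ to $U$, as in lemma \ref{lemma:add}. If $\dim\sigma=1$, simply let $s$ be the ray $\sigma$.
\item Remove $s$ from $U$ by means of lemma \ref{lemma:remove}.
\end{enumerate}
Between steps, $U$ consists of original rays. It contains all of them until the one-dimensional cones are reached, and it is empty at the end.

We check that each step can be carried out. When its turn comes, $\sigma$ is still a cone of the current fan, since none of its faces has been subdivided. On the other hand, every original cone properly containing $\sigma$ has been subdivided. Hence the rays $w\notin\sigma$ which span a cone with $\sigma$ in the current fan are all new, and lie outside of $U$. These are exactly the rays $w$ to be used in lemma \ref{lemma:remove}.

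Let $Z$ be the orbit closure of $\sigma$ at the beginning of the step. It is projective, and its boundary divisors correspond to the rays $w$. The map $D_s\to Z$ is a projective bundle (the identity if $\dim\sigma=1$) for which $-D_s$ is relatively ample. The divisors $D_w$ restrict on $D_s$ to the pullbacks of the boundary divisors of $Z$, and $K_U$ restricts to $-\sum_w D_w$. We thus need
$$-D_s+\sum_w(t_w-1)D_w$$
to be nef on $D_s$. This holds if we take the numbers $t_w-1$ to be the coefficients of a large multiple of an effective ample invariant divisor on $Z$.
\end{proof}

\subsection{Polyvector Fields}

\begin{thm}\label{thm:vanishing}
Every smooth, projective toric variety of dimension $n$ has a toric blow-up $\widetilde Y$ such that for $p+q<n$,
$$H^q\Big(\widetilde Y,\bigwedge\nolimits^p\T_{\widetilde Y}\Big)\cong\begin{cases}\bigwedge^pN_\CC& q=0,\\ 0& q>0.\end{cases}$$
\end{thm}
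\begin{proof}
Take $\widetilde Y$ as in proposition \ref{prop:construction}, with canonical bundle $K$. Ishida's complex \cite[Theorem 3.6]{Oda} is an exact sequence
$$0\to\Omega^p_{\widetilde Y}\to\bigwedge\nolimits^pM\otimes\CO_{\widetilde Y}\to\mathcal{K}^1\to\cdots\to\mathcal{K}^p\to 0,$$
in which $\mathcal{K}^j$ is a direct sum of sheaves $\CO_{V(\tau)}$ with $\dim\tau=j$. The sheaves $\mathcal{K}^j\otimes K$ have no higher cohomology. It follows that
$$H^r(\widetilde Y,\Omega^p_{\widetilde Y}\otimes K)\cong\bigwedge\nolimits^pM\otimes H^r(\widetilde Y,K)\qquad\textrm{for } r>p.$$
For $r=n-q$, the left hand side is dual to $H^q(\widetilde Y,\bigwedge^p\T_{\widetilde Y})$, and $H^r(\widetilde Y,K)$ is dual to $H^q(\widetilde Y,\CO_{\widetilde Y})$.
\end{proof}

Taking $p=1$ gives the first two claims of the following corollary. The last follows from the decomposition $\HH^i=\bigoplus_{p+q=i}H^q(\bigwedge^p\T)$ of Hochschild cohomology \cite{Swan}.

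\begin{cor}\label{cor:rigid}
If $n\geq3$, then $\widetilde Y$ is rigid. If $n\geq 4$, its obstruction space $H^2(\widetilde Y,\T_{\widetilde Y})$ vanishes as well. Furthermore, $\HH^i(\widetilde Y)\cong\bigwedge^iN_\CC$ for all $i<n$.
\end{cor}

\begin{remark}
The group $H^{n-1}(Y,\T_Y)$ cannot be killed by toric blow-ups. For $n\geq2$, the Euler sequence and Serre duality show that it is dual to $\bigoplus_vH^0(D_v,K_Y)$. Its dimension is thus the number of pairs $(v,u)\in\Sigma^{(1)}\times M$ such that $\langle v,u\rangle=-1$ and $u$ is negative on all rays adjacent to $v$. Such a pair keeps these properties in every refinement of $\Sigma$. For $n=2$ this is the formula for $T^1_Y$ in \cite[Corollary 1.5]{Ilten}.
\end{remark}

\section{Degenerations}\label{sec:deg}
From now on we assume that $n\geq 3$. Let $\Delta\subset\CC$ be a disk around the origin. A \emph{K\"ahler degeneration} of $Y$ is a proper holomorphic submersion $\pi:X\to\Delta$ such that $X_t\cong Y$ for $t\neq 0$ and $X_0$ is K\"ahler.

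\begin{defn}
A complete simplicial fan is \emph{fine} if, for some Euclidean inner product on $N_\RR$, any two adjacent rays form an angle less than $\pi/4$.
\end{defn}

\begin{thm}\label{thm:nodeg}
Let $Y=\tv(\Sigma)$ for a smooth, fine fan $\Sigma$ of dimension $n\geq 3$. Then $X_0\cong Y$ for every K\"ahler degeneration $X\to\Delta$ of $Y$.
\end{thm}

We first collect some properties of fine fans and extend the boundary divisors over $\Delta$. We then show that distant divisors stay disjoint, and deduce the theorem in section \ref{sec:results}.

\subsection{Fine Fans}
Let $\Sigma$ be smooth and fine. Fix a suitable inner product, and let $\delta<\pi/4$ be the largest angle between adjacent rays. The vectors within angle $\delta$ of a given vector form a convex cone, so any two nonzero vectors in the same cone of $\Sigma$ form an angle of at most $\delta$. In particular, every simplicial refinement of $\Sigma$ is fine.

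\begin{lemma}\label{lemma:fine}
On a toric variety with a fine fan, $h^0(D_v)=1$ for every ray $v$, and the classes of any two distinct boundary divisors are linearly independent.
\end{lemma}
\begin{proof}
Let $u\in M_\QQ$ be nonzero, and view it as a vector in $N_\RR$ using the inner product. Then $u$ is negative on all $n\geq3$ rays of a maximal cone containing $-u$. Thus a nonconstant character has poles along at least three boundary divisors, which gives both claims.
\end{proof}

Primitive collections with exactly $n$ elements, such as those created by blowing up a fixed point, would obstruct our argument. We can contract them.

\begin{lemma}\label{lemma:coarsen}
The fan $\Sigma$ refines a complete simplicial fan $\overline\Sigma$ which has no primitive collection of cardinality $n$, and all of whose non-maximal cones belong to $\Sigma$.
\end{lemma}
\begin{proof}
Suppose there is a primitive collection of cardinality $n$. Its rays are pairwise adjacent, so they lie in an open half-space. They are linearly independent, since otherwise the cones spanned by two disjoint proper subsets would share a nonzero vector. They thus generate a simplicial cone $\sigma$ whose proper faces all belong to the fan. It follows that $\sigma$ is a union of cones of the fan, and that it has a ray in its interior. Replacing the cones which meet the interior of $\sigma$ by $\sigma$ gives a complete simplicial fan with fewer rays and no new non-maximal cones. We repeat this as long as possible.
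\end{proof}

Note that $\overline\Sigma$ is fine, again with angles at most $\delta$. Let $v_1,\ldots,v_l$ be its rays, and let $P_k$ be the pullback to $Y$ of the boundary divisor of $\tv(\overline\Sigma)$ belonging to $v_k$. This is an effective $\QQ$-divisor, equal to $D_{v_k}$ plus exceptional divisors. Each exceptional divisor is contracted to a fixed point. Writing divisors and their classes in $H^2(Y,\QQ)$ in the same way, we have the following.
\begin{enumerate}
\item[(P1)] For $u\in M$, $\sum_k\langle v_k,u\rangle P_k=\Div\chi^u$. The supports of the $P_k$ cover the boundary of $Y$.
\item[(P2)] If a set of rays $v_k$ does not span a cone of $\overline\Sigma$, then the supports of the corresponding $P_k$ have empty intersection, and their product is zero. If the set spans a maximal cone, the product is positive.
\item[(P3)] The $P_k$ together with the exceptional divisors $E$ span $H^2(Y,\QQ)$, and $E\cdot P_k=0$.
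\end{enumerate}

\subsection{Limits of Boundary Divisors}
Let $\pi:X\to\Delta$ be a K\"ahler degeneration of $Y$. Hodge numbers are constant near a K\"ahler fiber \cite[Proposition 9.20]{Voisin}, so $H^1(X_t,\CO)=H^2(X_t,\CO)=0$ for all $t$. The exponential sequence then gives
$$\pic X=H^2(X,\ZZ)=H^2(X_t,\ZZ)=\pic X_t,$$
and $X_0$ is projective by Kodaira's embedding theorem. After shrinking $\Delta$ we thus have an embedding $X\subset\PP^r\times\Delta$. Let $\omega$ be the hyperplane class.

Fix an isomorphism of $Y$ with one fiber over $\Delta\setminus\{0\}$, and use it to identify the cohomology rings of $Y$, $X$, and all fibers. The family is locally trivial over $\Delta\setminus\{0\}$ by \cite{FG}. Moving along a path, we get for every $t\neq0$ an isomorphism $X_t\cong Y$ which respects this identification. In particular, $\omega$ is ample on $Y$. By the Hodge index theorem, the form
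$$(\alpha,\beta)=\alpha\cdot\beta\cdot\omega^{n-2}$$
on $H^2(Y,\QQ)$ is nondegenerate, with exactly one positive eigenvalue.

For $v\in\Sigma^{(1)}$ let $\mathcal{L}_v$ be the line bundle on $X$ with class $D_v$. The sheaf $\pi_*\mathcal{L}_v$ is torsion free, and has rank one by lemma \ref{lemma:fine}, so it is free. A generator does not vanish identically on any fiber. Its zero divisor $\CD_v$ therefore contains no fiber, and restricts to $D_v$ on $X_t\cong Y$ for every $t\neq 0$. Let $\CP_k$ be the $\QQ$-divisor on $X$ obtained from $P_k$ by replacing each $D_v$ with $\CD_v$.

Let $W_i$ be the set of indices $k\neq i$ such that $v_k$ is not adjacent to $v_i$ in $\overline\Sigma$. For $k\in W_i$, the divisors $\CP_i$ and $\CP_k$ can only meet inside of $X_0$. Their intersection cycle has codimension two in $X$, so it is an effective $\QQ$-divisor on $X_0$. We denote its class by
$$\epsilon_{ik}=\epsilon_{ki}\in H^2(X_0,\QQ)=H^2(Y,\QQ).$$
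Since $X_0$ is projective, $\epsilon_{ik}=0$ if and only if $\CP_i$ and $\CP_k$ have disjoint supports.

\begin{lemma}\label{lemma:symmetry}
For $j,k\in W_i$ we have $\epsilon_{ik}\cdot P_j=\epsilon_{ij}\cdot P_k$.
\end{lemma}
\begin{proof}
Write $\CP_i=\sum_v\mu_v\CD_v$ with $\mu_v>0$. On a resolution of such a component $\CD_v$, the divisors $\CP_j$ and $\CP_k$ pull back to divisors $G_{v,j}$ and $G_{v,k}$ with compact support. For $z\in H^{2n-4}(X,\QQ)$, both $\epsilon_{ik}\cdot P_j\cdot z$ and $\epsilon_{ij}\cdot P_k\cdot z$ are equal to $\sum_v\mu_v\,G_{v,j}\cdot G_{v,k}\cdot z$ by the projection formula. The claim follows from Poincar\'e duality.
\end{proof}

\subsection{Distant Divisors Remain Disjoint}
Fix an index $i$, and let $\Omega\subset N_\RR$ be the set of nonzero vectors forming an angle greater than $2\delta$ with $v_i$. This set is open and connected. We call a cone of $\overline\Sigma$ \emph{far} if it meets $\Omega$, and an index $k$ \emph{far} if $v_k\in\Omega$. Every cone containing a far cone is far. Every ray of a far cone forms an angle greater than $\delta$ with $v_i$, so its index lies in $W_i$.

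\begin{lemma}\label{lemma:proportional}
There is a number $a\in\QQ$ such that $(\epsilon_{ik},P_j)=a\,(P_k,P_j)$ for all far indices $j,k$.
\end{lemma}
\begin{proof}
For a monomial $m$ in variables $x_1,\ldots,x_l$, let $m(P)$ be the corresponding product of the classes $P_k$. By the rays of $m$ we mean the $v_k$ for which $x_k$ divides $m$. If $m$ has degree $n$ and is of the form $x_km'$ with $k\in W_i$, set
$$\lambda(m)=\epsilon_{ik}\cdot m'(P)-a\,m(P)\in\QQ.$$
By lemma \ref{lemma:symmetry}, this is independent of the choice of $k$. Using (P2), we choose $a$ such that $\lambda$ vanishes on the squarefree monomial belonging to one far maximal cone.

Let $m$ be a monomial of degree $n-1$ whose rays span a far cone. We claim that
\begin{align}
\lambda(x_jm)&=0\quad\textrm{if the rays of $x_jm$ do not span a cone},\label{eqn:sr}\\
\sum_j\langle v_j,u\rangle\,\lambda(x_jm)&=0\quad\textrm{for all } u\in M_\QQ.\label{eqn:linear}
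\end{align}
In the situation of \eqref{eqn:sr}, the rays of $x_jm$ contain a primitive collection. This collection contains $v_j$, and has at most $n-1$ elements by the choice of $\overline\Sigma$. We can thus write $m=x_km'$ in such a way that the rays of $x_jm'$ still contain it. Then $k\in W_i$ and $P_j\cdot m'(P)=0$, which proves \eqref{eqn:sr}. For \eqref{eqn:linear}, split off any factor $x_k$ of $m$ and apply (P1).

We next show that $\lambda$ vanishes on every monomial of degree $n$ whose rays span a far cone. Let $\tau$ be a far cone of dimension $n-1$, with squarefree monomial $m$, and take $u\neq0$ orthogonal to $\tau$. By \eqref{eqn:sr}, only two terms remain in \eqref{eqn:linear}. They belong to the two maximal cones containing $\tau$, and have nonzero coefficients. So if $\lambda$ vanishes on the monomial of one of these cones, it vanishes on that of the other. Any two far maximal cones are joined by a path in $\Omega$ avoiding all cones of codimension two. Hence $\lambda$ vanishes on the squarefree monomials of all far maximal cones.

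For the remaining monomials we use descending induction on the number of rays. Write such a monomial as $x_km$, where $x_k$ divides $m$. Choose $u$ with value $1$ on $v_k$ and value $0$ on the other rays of $m$. Then \eqref{eqn:sr} and \eqref{eqn:linear} express $\lambda(x_km)$ in terms of monomials whose rays span larger far cones, so it vanishes.

Now let $j,k$ be far, and let $z$ be any monomial of degree $n-2$. If the rays of $x_jz$ span a cone, then this cone is far, and $\lambda(x_kx_jz)=0$ by \eqref{eqn:sr} or by what we have just shown. Otherwise $P_j\cdot z(P)=0$. In either case,
$$\epsilon_{ik}\cdot P_j\cdot z(P)=a\,P_k\cdot P_j\cdot z(P).$$
By (P3), $P_j\cdot\omega^{n-2}$ is a linear combination of classes $P_j\cdot z(P)$, and the lemma follows.
\end{proof}

We shall see that the left hand side in lemma \ref{lemma:proportional} defines a semidefinite form, whereas the form $(P_k,P_j)$ is indefinite. The tool is Zariski's lemma \cite[III, Lemma 8.2]{BHPV}. It says that if $S\to\Delta$ is a proper map with connected fibers from a smooth surface, and $G$ is a $\QQ$-divisor supported in the fiber over $0$, then $G^2\leq0$, with equality only if $G$ is a multiple of the whole fiber.

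\begin{prop}\label{prop:disjoint}
If $v_i$ and $v_k$ form an angle greater than $2\delta$, then $\CP_i$ and $\CP_k$ have disjoint supports.
\end{prop}
\begin{proof}
Let $F\subset H^2(Y,\QQ)$ be spanned by the $P_j$ with $j$ far from $i$. We first show that $(\ ,\ )$ is indefinite on $F$. Since $2\delta<\pi/2$, there is some $u\in M$ which is nonzero on all $v_j$ and positive on all $v_j\notin\Omega$. By (P1), the class
$$\alpha=\sum_{\langle v_j,u\rangle<0}-\langle v_j,u\rangle P_j=\sum_{\langle v_h,u\rangle>0}\langle v_h,u\rangle P_h$$
is given by both sums, and it lies in $F$. For $j\neq h$ we have $(P_j,P_h)=(P_j,D_{v_h})\geq0$, with strict inequality if $v_j$ and $v_h$ are adjacent. Since $u$ changes sign along some two-dimensional cone, we get $(\alpha,\alpha)>0$. The first sum has at least two terms, so $\dim F\geq 2$ by lemma \ref{lemma:fine}. Hence $F$ also contains a class of negative square.

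Write $\CP_i=\sum_v\mu_v\CD_v$ with $\mu_v>0$. Intersect each of these $\CD_v$ with $\Lambda\times\Delta$, where $\Lambda\subset\PP^r$ is a general linear subspace of codimension $n-2$. The fiber of this intersection over $0$ is a curve, and its general fiber is a smooth connected curve by Bertini's theorem. Let $S_v$ be a resolution of the unique component dominating $\Delta$. For $j$ far, $\CP_j$ pulls back to a divisor $C_{v,j}$ on $S_v$ which is supported over $0$. The projection formula gives
\begin{equation}\label{eqn:surface}
(\epsilon_{ij},\beta)=\sum_v\mu_v\,C_{v,j}\cdot\beta\qquad\textrm{for all }\beta\in H^2(X,\QQ).
\end{equation}
Let $\gamma=\sum_jc_jP_j\in F$. Combining \eqref{eqn:surface} with lemma \ref{lemma:proportional} and Zariski's lemma yields
\begin{equation}\label{eqn:zariski}
a\,(\gamma,\gamma)=\sum_v\mu_v\Big(\sum_jc_jC_{v,j}\Big)^2\leq0.
\end{equation}
As $(\gamma,\gamma)$ takes both signs, we must have $a=0$.

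Taking $\gamma=P_k$ in \eqref{eqn:zariski}, we now see that $C_{v,k}^2=0$ for all $v$. Thus $C_{v,k}$ is some multiple $b_v$ of the fiber of $S_v\to\Delta$. The degree of $\beta$ on this fiber is $(D_v,\beta)$. Since the form is nondegenerate, \eqref{eqn:surface} shows that
$$\epsilon_{ik}=\sum_v\mu_vb_vD_v.$$
So $\epsilon_{ik}$ is a linear combination of components of $P_i$. Exchanging the roles of $i$ and $k$, it is also a linear combination of components of $P_k$. On $Y$, the support of $P_i$ is disjoint from that of every $P_j$ with $j$ far, including $P_k$. Hence $(\epsilon_{ik},\epsilon_{ik})=0$ and $(\epsilon_{ik},\alpha)=0$. The form is negative definite on $\alpha^\perp$, so $\epsilon_{ik}=0$.
\end{proof}

\subsection{Rigidity Results}\label{sec:results}

\begin{proof}[Proof of theorem \ref{thm:nodeg}]
Let $D^0_v$ and $P^0_k$ be the restrictions of $\CD_v$ and $\CP_k$ to $X_0$, and set $X_0^\circ=X_0\setminus\bigcup_vD^0_v$. Choose a multiple $L$ of $\omega$ which has no higher cohomology on $X_0$, and whose polytope $Q\subset M_\RR$ as a line bundle on $Y$ has an interior lattice point. Taking this point to be the origin, we have $L=\sum_vc_vD_v$ with all $c_v>0$. Thus $X_0^\circ$ is the complement of an ample divisor, and is affine.

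For $u\in M$, the divisor
$$\sum_v\langle v,u\rangle D_v^0=\sum_k\langle v_k,u\rangle P_k^0$$
has class zero, so it is the divisor of a rational function $f_u$ on $X_0$. We choose the $f_u$ such that $f_{u+u'}=f_uf_{u'}$. They then define a morphism $\phi:X_0^\circ\to T$ with $\phi^*\chi^u=f_u$.

We claim that the fibers of $\phi$ are closed in $X_0$. Let $x\in X_0\setminus X_0^\circ$, and let $I$ be the set of all $k$ such that $x$ lies in the support of $P^0_k$. This set is nonempty by (P1). By proposition \ref{prop:disjoint}, any two of the rays $v_k$ with $k\in I$ form an angle of at most $2\delta<\pi/2$. There is thus some $u\in M$ which is positive on all of them. The function $f_u$ is then regular at $x$ and vanishes there. Since $f_u$ is a nonzero constant on each fiber of $\phi$, the point $x$ is not in the closure of any fiber.

The fibers of $\phi$ are therefore both complete and affine, so they are finite, and $\phi$ is dominant. It follows that the $f_u$ are linearly independent. For $u\in Q\cap M$, they are sections of $\CO(\sum_vc_vD_v^0)=L$. Since
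$$h^0(X_0,L)=\chi(X_0,L)=\chi(Y,L)=\#(Q\cap M),$$
these sections form a basis. The very ample bundle $L$ thus embeds $X_0$ as the closure of the image of $T$ under the characters $\chi^u$, $u\in Q\cap M$. This closure is $Y$, because $L$ is also very ample on $Y$.
\end{proof}

\begin{cor}\label{cor:global}
Let $Y$ be a smooth toric variety of dimension $n\geq3$ with a fine fan. If $Y$ is rigid, then it is globally rigid.
\end{cor}
\begin{proof}
Any two points of a connected complex space can be joined by a chain of holomorphic disks. It thus suffices to consider a family $X\to\Delta$ of K\"ahler manifolds with one fiber isomorphic to $Y$. By semicontinuity, the set $Z$ of all $t$ with $H^1(X_t,\T_{X_t})\neq0$ is a proper analytic subset of $\Delta$, and hence discrete. On $\Delta\setminus Z$, the isomorphism type of $X_t$ is locally constant by \cite{FN}. This set is connected, so $X_t\cong Y$ for all $t\notin Z$. Theorem \ref{thm:nodeg} gives the same for $t\in Z$.
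\end{proof}

\begin{proof}[Proof of the main theorem]
Let $Y=\tv(\Sigma)$ be smooth and complete, and fix any inner product on $N_\RR$. Choose a finite arrangement of rational hyperplanes which includes the spans of all $(n-1)$-dimensional cones of $\Sigma$, and whose chambers have angular diameter less than $\pi/4$. It defines a projective fan $\Sigma_1$ refining $\Sigma$. By \cite[Theorem 2.4]{DCP}, there is a toric blow-up $Y'$ of $Y$ whose fan refines $\Sigma_1$. This fan is fine. The morphism $Y'\to Y$ is projective and factors through $\tv(\Sigma_1)$, so $Y'$ is projective over $\tv(\Sigma_1)$ and hence projective.

By corollary \ref{cor:rigid}, $Y'$ has a rigid toric blow-up $\widetilde Y$. Its fan is still fine, so $\widetilde Y$ is globally rigid by corollary \ref{cor:global}.
\end{proof}

Applying the main theorem to varieties of large Picard number gives the following.

\begin{cor}
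In each dimension $n\geq3$ there are globally rigid smooth, projective toric varieties of arbitrarily large Picard number.
\end{cor}

\begin{remark}
The assumption $n\geq 3$ is necessary in theorem \ref{thm:nodeg} and in the main theorem. A smooth, complete toric surface $Y\neq\PP^2$ is an iterated blow-up of a Hirzebruch surface $\mathcal{F}_r$. For every $k>0$ there is a smooth projective family over $\mathbb{A}^1$ with special fiber $\mathcal{F}_{r+2k}$ which is trivial with fiber $\mathcal{F}_r$ away from $0$. Successively blowing up the closures of constant sections gives a degeneration of $Y$. Its special fiber contains a curve of self-intersection at most $-r-2k$, and so is not isomorphic to $Y$ for large $k$.

We do not know the best constant in the definition of a fine fan. It is at most $\pi/2$, since $(\PP^1)^n$ degenerates to $\mathcal{F}_2\times(\PP^1)^{n-2}$.
\end{remark}

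\begin{ex}
We finish with an explicit globally rigid threefold. Let $\Sigma_0$ be the fan in $\RR^3$ cut out by the planes $x_i=0$ and $x_i=\pm x_j$. Its $48$ maximal cones are the images under signed permutations of the cone spanned by $(1,0,0)$, $(1,1,0)$, and $(1,1,1)$. Let $Y=\tv(\Sigma)$ be obtained from $\tv(\Sigma_0)$ by blowing up all $48$ fixed points, and then the strict transforms of all $72$ invariant curves. The fan $\Sigma$ has $26+48+72=146$ rays, so $Y$ has Picard number $143$. The largest angle between adjacent rays is that between $(1,0,0)$ and $(3,2,1)$. Its cosine is $3/\sqrt{14}>1/\sqrt2$, so $\Sigma$ is fine.

By \cite[Proposition 1.4]{Ilten}, $Y$ is rigid provided that the following holds for every ray $v$ and every $u\in M$ with $\langle v,u\rangle=-1$: the rays adjacent to $v$ on which $u$ is negative form a connected or empty graph. We check this for the three kinds of rays.

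If $v=w_1+w_2+w_3$ comes from a fixed point, then the adjacent rays are the $w_i$ and the $w_i+w_j$. Any two negative $w_i$ are joined through their sum, and a negative sum has a negative summand. If $v=w_1+w_2$ comes from a curve, then the adjacent rays form a quadrilateral with opposite vertices $w_1$ and $w_2$. Exactly one of these two is negative, and it is adjacent to both of the other vertices.

Finally, let $v$ be a ray of $\Sigma_0$. Its star in $\Sigma_0$ is convex, since $\Sigma_0$ comes from a hyperplane arrangement. Projecting the convex set where $u>0$ away from $v$ onto the boundary of the star, we see that the neighbors $w$ of $v$ in $\Sigma_0$ with $\langle w,u\rangle\leq0$ are consecutive. The neighbors of $v$ in $\Sigma$ are the $v+w$, and the $v+w+w'$ for consecutive $w,w'$. These are negative exactly when $\langle w,u\rangle\leq0$ and $\langle w+w',u\rangle\leq0$, respectively, so the negative ones are again consecutive. Thus $Y$ is rigid, and by corollary \ref{cor:global} it is globally rigid.
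\end{ex}

\end{document}
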